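# Nonzero nilpotent $p$-curvature on a general rank-2 bundle: a proof by counting equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Pham proved that, on any curve of genus $g\ge2$ in odd characteristic, a general rank-2 bundle of degree 0 has a connection with nonzero nilpotent $p$-curvature. We give a short elementary proof, valid in every positive characteristic. The $p$-curvatures of the connections on a very stable bundle sweep out a projective variety of dimension $3g-3$. On this variety nilpotence amounts to $3g-3$ equations, which therefore have a solution.

## 1. Statement, previous work, and what is new

Let $X$ be a smooth connected projective curve of genus $g\ge2$ over an algebraically closed field $\Bbbk$ of characteristic $p>0$. Let $F:X\to X'$ be the relative Frobenius, let $\Omega,\Omega'$ be the canonical bundles of $X,X'$, and put $n=3g-3$.

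An *$\mathrm{SL}_2$-bundle* is a rank-2 bundle with trivialized determinant. An *$\mathrm{SL}_2$-connection* on it is a connection with $\det\nabla=d$. A twisted endomorphism of a rank-2 bundle is nilpotent exactly when its trace and determinant vanish. A bundle $V$ is *very stable* if $H^0(\operatorname{End}V\otimes\Omega)$ has no nonzero nilpotent element, and *wobbly* otherwise.

Let $M$ be the moduli space of semistable $\mathrm{SL}_2$-bundles on $X$. In the moduli space of semistable flat $\mathrm{SL}_2$-bundles, let $C_k$ be the closure of the locus where the $p$-curvature $\psi_\nabla$ is nonzero and nilpotent, with $\deg\ker\psi_\nabla=p(1-k)$.

The main theorem of Pauly and Pham is the following [PP, Proposition 1.4 and Corollary 1.5].

**Main Theorem.**

1. *For some $k$ with $2\le k\le g$, the forgetful map $C_k\dashrightarrow M$, $(V,\nabla)\mapsto V$, is dominant and generically finite.*
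2. *A general rank-2 bundle of degree 0 on $X$ has a connection whose $p$-curvature is nonzero and nilpotent.*

**Previous work.** The only proof I know is that of [PP, §§5–6], which assumes $p>2$. It has three stages.

- The scheme of connections with nilpotent $p$-curvature on a very stable bundle has length $(2p)^n$.
- The connections with zero $p$-curvature contribute $2^n\deg(\mathrm{Ver})$, where $\mathrm{Ver}$ is the generalized Verschiebung. This uses the scheme-theoretic Ogus–Vologodsky correspondence of de Cataldo, Groechenig and Zhang.
- One has $\deg(\mathrm{Ver})<p^n$. This uses results of Osserman and Laszlo–Pauly on the dominance of $\mathrm{Ver}$, its effect on the determinant line bundle, and the existence of base points.

**What is new.** Our proof uses none of these stages, and it includes $p=2$. It also gives an explicit condition on an individual bundle.

**Criterion.** *Let $V$ be an $\mathrm{SL}_2$-bundle on $X$ such that*

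(a) *$V$ is very stable;*

(b) *$V$ is not the Frobenius pullback of a wobbly $\mathrm{SL}_2$-bundle on $X'$.*

*Then $V$ has an $\mathrm{SL}_2$-connection with nonzero nilpotent $p$-curvature. Moreover, only finitely many $\mathrm{SL}_2$-connections on $V$ have nilpotent $p$-curvature.*

The new argument consists of Steps 3 and 4 in §3. Homogenizing the $p$-curvature by $t$-connections, and descending its determinant, are ideas found in [LP]. The use of very stability at $t=0$, and the resulting finiteness, follow [PP]. The density of very stable bundles goes back to Drinfeld and Laumon [La], and the rank-2 parameter count in §4 is of the kind used by Pal and Pauly [PaP]. What we need from these four sources is proved below.

## 2. Standard facts

We use three facts from elementary algebraic geometry.

**(G1)** Homogeneous forms of positive degree on a vector space, with no common zero except the origin, define a finite morphism.

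**(G2)** If a morphism from an irreducible variety has a finite nonempty fibre, the closure of its image has the dimension of the source.

**(G3)** Any $n$ forms of positive degree have a common zero on a projective variety of dimension $n$.

In §4 we also use that $M$ is irreducible of dimension $n$ with nonempty stable locus, that stability is open in families, and that multiplication by a nonzero integer on a Jacobian is finite and surjective.

Next we recall the basic properties of $p$-curvature (see [Ka, §5]). Let $z$ be an étale coordinate and $\partial=d/dz$, so that $\partial^p=0$. Identify $F^*\Omega'$ with $\Omega^p$; its canonical connection makes $(dz)^p$ horizontal. If $\nabla=d+A\,dz$ in a local frame of $V$, the operator $(\partial+A)^p$ is $\mathcal O_X$-linear, and
$$\psi_\nabla=(\partial+A)^p\,(dz)^p$$
defines a global section of $\operatorname{End}V\otimes\Omega^p$.

**(P1)** The section $\psi_\nabla$ is horizontal, since $(\partial+A)^p$ commutes with $\partial+A$. Also $\operatorname{tr}\psi_\nabla=\psi_{\det\nabla}$, and a tensor product has $p$-curvature $\psi_1\otimes1+1\otimes\psi_2$.

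**(P2)** (Cartier descent [Ka, Theorem 5.1].) The functor $E\mapsto(F^*E,\nabla^{\rm can})$ is an equivalence from vector bundles on $X'$ to flat bundles on $X$ with zero $p$-curvature. In particular, the horizontal sections of $F^*E$ are the pullbacks of the sections of $E$.

## 3. Proof of the Criterion

Let $\mathfrak{sl}(V)$ be the bundle of trace-free endomorphisms, which has rank 3 and degree 0. Put
$$W=H^0(\mathfrak{sl}(V)\otimes\Omega),\qquad H=H^0(\mathfrak{sl}(V)\otimes\Omega^p).$$

### Step 1. The $\mathrm{SL}_2$-connections form an affine space of dimension $n$

By (a) and (G1), the map
$$\det:W\longrightarrow H^0(\Omega^2)\cong\Bbbk^n$$
is finite, so $\dim W\le n$. Riemann–Roch gives $\dim W=n+h^1(\mathfrak{sl}(V)\otimes\Omega)$. Hence $\dim W=n$, the finite map $\det$ is surjective, and $H^1(\mathfrak{sl}(V)\otimes\Omega)=0$.

The $\mathrm{SL}_2$-connections exist locally and form a torsor under $\mathfrak{sl}(V)\otimes\Omega$. So there is a global one, $\nabla_0$, and the others are $\nabla_0+\phi$ with $\phi\in W$. By (P1), their $p$-curvatures lie in $H$.

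### Step 2. Homogenizing the $p$-curvature

Put $T=\Bbbk\oplus W$. For $(t,\phi)\in T$ with $t\ne0$, define
$$\Psi(t,\phi)=t^p\,\psi_{\nabla_0+\phi/t}\in H.$$
Locally write $\nabla_0=d+A\,dz$ and $\phi=B\,dz$. Then
$$\Psi(t,\phi)=(t\partial+tA+B)^p(I)\,(dz)^p,$$
where the operator is applied to the identity matrix $I$. This expression is a homogeneous polynomial of degree $p$ in $(t,\phi)$. Its coefficients lie in $H$, because its values for $t\ne0$ do. So $\Psi$ extends to a homogeneous polynomial map
$$\Psi:T\to H,\qquad \Psi(0,\phi)=\phi^p.$$

By (a), $t$ and $\det\Psi$ vanish together only at the origin. By (G1), the map $(t,\det\Psi)$ is finite. Its fibre over $(1,0)$ is the set of $\mathrm{SL}_2$-connections with nilpotent $p$-curvature, which proves the finiteness assertion.

### Step 3. The $p$-curvatures sweep out a projective variety of dimension $n$

We exhibit a finite nonempty fibre of $\Psi$.

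Choose $x\in X$ with $\mathcal O(2x)\not\cong\Omega$. This is possible because $\Omega$ has only finitely many square roots. By Serre duality $H^1(\Omega^2(-2x))=0$, so some $q\in H^0(\Omega^2)$ has a simple zero at $x$. By Step 1, $q=\det\phi_0$ for some $\phi_0\in W$. Since the zero is simple, $\phi_0(x)\neq0$.

Cayley–Hamilton gives $\phi_0^2=-q\cdot\mathrm{id}$. Thus $\phi_0^p$ equals $(-q)^{(p-1)/2}\phi_0$ if $p$ is odd, and $q\cdot\mathrm{id}$ if $p=2$. In both cases
$$\operatorname{ord}_x(\phi_0^p)=\lfloor p/2\rfloor\not\equiv0\pmod p.$$

On the other hand, a nonzero horizontal section $s$ of any flat bundle has order divisible by $p$ at $x$. Indeed, write $s=z^ms_0$, with $z$ a uniformizer and $s_0(x)\ne0$. Then $\nabla s=0$ gives $ms_0+z\nabla_\partial s_0=0$, and evaluating at $x$ gives $p\mid m$.

By (P1), the fibre $\Psi^{-1}(\phi_0^p)$ therefore has no point with $t\ne0$. A point $(0,\phi)$ of this fibre satisfies $(\det\phi)^p=q^p$, hence $\det\phi=q$. By Step 1 there are finitely many such $\phi$. So the fibre is finite, and it contains $(0,\phi_0)$.

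By (G2), the cone $\overline{\Psi(T)}$ has dimension $n+1$. Its projectivization
$$Y\subset\mathbb P(H)$$
has dimension $n$. Since $\{t\ne0\}$ is dense in $T$, the points $[\psi_\nabla]$ with $\psi_\nabla\ne0$ are dense in $Y$.

### Step 4. Solving $n$ equations on $Y$

By (P1), each $\det\psi_\nabla$ is a horizontal section of $F^*(\Omega'^2)$. By (P2), it lies in the $n$-dimensional vector space $F^*H^0(X',\Omega'^2)$. By density, $\det\eta$ lies in this space for every $[\eta]\in Y$. So on $Y$ the condition $\det\eta=0$ consists of $n$ quadratic equations. By (G3), **there is a point $[\eta]\in Y$ with $\eta$ nonzero and nilpotent.**

It remains to show that $[\eta]$ comes from an actual connection. Let $\Gamma\subset\mathbb P(T)\times\mathbb P(H)$ be the closure of
$$\bigl\{([1:\phi],[\psi_{\nabla_0+\phi}])\ :\ \phi\in W,\ \psi_{\nabla_0+\phi}\ne0\bigr\}.$$
Since $\Gamma$ is projective, it maps onto $Y$. Choose a point $([t:\phi],[\eta])\in\Gamma$ above $[\eta]$. It satisfies
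$$\Psi(t,\phi)\wedge\eta=0\ \text{ in }\textstyle\bigwedge^2H,
\qquad\quad t\,\nabla_0\eta+[\phi,\eta]=0, \tag{$*$}$$
where $\nabla_0$ also denotes the induced connection on $\operatorname{End}V\otimes\Omega^p$. Indeed, both equations are bihomogeneous and hold on the set whose closure is $\Gamma$: the first trivially, and the second by (P1).

The first equation says that $\Psi(t,\phi)$ is a scalar multiple of $\eta$, so it is nilpotent. If $t=0$, then $\phi\ne0$ and $\phi^p$ is nilpotent, contradicting (a). So we may take $t=1$. The connection $\nabla=\nabla_0+\phi$ then has nilpotent $p$-curvature, and the second equation in $(*)$ says that $\eta$ is horizontal for $\nabla$.

Suppose that $\psi_\nabla=0$. By (P2), $(V,\nabla)\cong(F^*E,\nabla^{\rm can})$, and $\det E$ is trivial because $\det\nabla=d$. The horizontal section $\eta$ descends to a nonzero nilpotent section of $\operatorname{End}E\otimes\Omega'$. So $E$ is wobbly, contradicting (b).

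Hence $\psi_\nabla$ is nonzero and nilpotent. ∎

## 4. Proof of the Main Theorem

**Lemma.** *There is a dense open subset $U\subset M$ consisting of stable bundles that satisfy (a) and (b).*

*Proof.* Let $E$ be a stable wobbly $\mathrm{SL}_2$-bundle on $X$. The kernel of a nonzero nilpotent Higgs field is a line subbundle $L$, of degree $-\ell<0$, and $E$ is a nonsplit extension
$$0\to L\to E\to L^{-1}\to0.$$
The Higgs field induces a nonzero map $L^{-1}\to L\otimes\Omega$. So $L^2\otimes\Omega$ is effective, of degree $2g-2-2\ell$, and $1\le\ell\le g-1$.

Since $L\mapsto L^2\otimes\Omega$ is finite, the line bundles $L$ of degree $-\ell$ with $L^2\otimes\Omega$ effective form a closed subset of dimension at most $2g-2-2\ell$. For each of them, $h^0(L^2)=0$ and $h^1(L^2)=2\ell+g-1$. The nonsplit extensions, up to scalars, therefore form a family over a projective bundle of total dimension at most
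$$(2g-2-2\ell)+(2\ell+g-2)=n-1.$$

Thus the stable wobbly $\mathrm{SL}_2$-bundles on $X$ lie in finitely many families of dimension at most $n-1$. The same holds on $X'$, and we pull those families back to $X$ by $F$. If $F^*E$ is stable then so is $E$, since a line subbundle of nonnegative degree pulls back to another.

So every stable bundle violating (a) or (b) belongs to one of finitely many families of dimension at most $n-1$. The stable members of these families are not dense in $M$. Remove their closure from the stable locus to obtain $U$. ∎

**Proof of (1).** For $V\in U$, take the connection $\nabla$ given by the Criterion, and let $K=\ker\psi_\nabla$. This line subbundle is preserved by $\nabla$, by (P1), and has zero $p$-curvature. By (P2) it is a Frobenius pullback, so $\deg K=p(1-k)$ for some integer $k$.

Stability of $V$ gives $k\ge2$. The nonzero map $K^{-1}\to K\otimes\Omega^p$ induced by $\psi_\nabla$ gives $k\le g$. Hence the images of $C_2,\dots,C_g$ cover $U$. Since $M$ is irreducible, one of these images is dense. The fibres over $U$ are finite by the Criterion.

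**Proof of (2).** Every $N\in\operatorname{Pic}^0(X)$ is a $p$-th power, hence a Frobenius pullback, and so has a connection with zero $p$-curvature. For $V\in U$, the bundle $V\otimes N$ then has a connection with $p$-curvature $\psi_\nabla\otimes1$, which is nonzero and nilpotent.

Every line bundle of degree 0 has a square root. So $(V,N)\mapsto V\otimes N$ maps $M\times\operatorname{Pic}^0(X)$ onto the moduli space of semistable bundles of rank 2 and degree 0. The image of $U\times\operatorname{Pic}^0(X)$ is dense and constructible, and therefore contains a dense open set. ∎

## Appendix. Comparison with the inverse Cartier transform

The proof above does not use the inverse Cartier transform $\mathrm{OV}_h$. In [PP], however, $C_k$ is also described as the image under $\mathrm{OV}_h$ of the closure of the locus of nilpotent Higgs bundles with $\deg\ker\phi=1-k$. To match the two descriptions, we verify the extension formula [PP, Proposition 1.2]. No novelty is claimed for this computation.

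Let $E$ be an extension of $L^{-1}$ by $L$ on $X'$, with class $e=[e_{\alpha\beta}]$, and let $\phi$ be induced by a nonzero map $u:L^{-1}\to L\otimes\Omega'$. In the presentation of [LSZ], $\mathrm{OV}_h(E,\phi)$ is obtained by gluing the local flat bundles $(F^*E,\nabla^{\rm can}+\zeta_\alpha(F^*\phi))$ by $1+h_{\alpha\beta}(F^*\phi)$. Here $h=[h_{\alpha\beta}]$ is the Deligne–Illusie class, and a local Frobenius lift $z'\mapsto z^p+pb_\alpha$ gives
$$\zeta_\alpha(F^*dz')=f_\alpha\,dz,\qquad f_\alpha=z^{p-1}+\partial b_\alpha.$$

In local splittings of $E$, the new transition matrices are
$$\begin{pmatrix}1&h_{\alpha\beta}F^*u\\0&1\end{pmatrix}
\begin{pmatrix}1&F^*e_{\alpha\beta}\\0&1\end{pmatrix}.$$
The result is therefore an extension of $F^*L^{-1}$ by $F^*L$ with class $F^*e+h\smile F^*u$.

Locally write $F^*\phi=R\,(dz)^p$ in a frame pulled back from $X'$. Since $\partial R=0$ and $R^2=0$,
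$$(\partial+f_\alpha R)^p=(\partial^{p-1}f_\alpha)R=-R.$$
So the $p$-curvature is induced by $-F^*u$. Its kernel is $F^*L$, of degree $p\deg L$, and the two descriptions of $C_k$ agree.
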